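\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\FI}{\mathfrak{I}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\vpi}{\varpi}
\newcommand{\lng}{w_{\circ}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
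\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Macdonald polynomials at $t=0,\infty$ and the PBW filtration]
{Nonsymmetric Macdonald polynomials at $t=0$ and $t=\infty$, \\
and the PBW filtration of local Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra and every dominant weight $\lambda$, we construct a canonical enlargement of the PBW filtration of the local Weyl module $W(\lambda)$. Its bigraded character specializes to the nonsymmetric Macdonald polynomial $E_{\lng\lambda}$ both at $t=0$ and at $t=\infty$. This gives a form of the Cherednik--Orr conjecture that is true in all types, and an exact error term for the original one. We deduce that the original conjecture is equivalent to one numerical identity, namely that the average PBW degree is an explicit linear function of $\lambda$. It follows that the conjecture passes to dominant summands of $\lambda$, and that it forces the PBW character to factorize at $q=1$. We also prove the conjecture for a class of weights that contains infinite non-rectangular families in types $D_n$, $E_6$ and $E_7$.
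\end{abstract}

\maketitle

\section{Introduction.}

Let $\Fg$ be a finite-dimensional complex simple Lie algebra, and let $\lambda$ be a dominant integral weight. Lenart, Naito, Sagaki, Schilling and Shimozono \cite{LNSSS} described the specializations $E_{w\lambda}(x;q,0)$ of nonsymmetric Macdonald polynomials by quantum Lakshmibai--Seshadri paths, and identified them with graded characters of Demazure-type modules. For the longest element $w=\lng$, the polynomial in question is the graded character of the local Weyl module $W(\lambda)$ over the current algebra $\Fg[z]$ (see \cite{CI}). This paper is about the question of whether the same module also determines the opposite specialization $t=\infty$.

We write
\begin{equation*}
E^{0}_{\lambda}(x;q):=E_{\lng\lambda}(x;q,0), \qquad
E^{\infty}_{\lambda}(x;q):=\lng E_{\lng\lambda}(x;q^{-1},\infty).
\end{equation*}
Let $v_\lambda$ be the cyclic vector of $W(\lambda)$. The PBW filtration $F_0\subset F_1\subset\cdots$ of $W(\lambda)$ is defined by letting $F_m=F_mW(\lambda)$ be the span of the vectors obtained from $v_\lambda$ by applying at most $m$ elements of $\Fn^-[z]$. For any increasing filtration $\mathcal F$ of $W(\lambda)$ by graded $\Fh$-stable subspaces, we set
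\begin{equation*}
\ch_{\mathcal F}W(\lambda)(x;q,p):=\sum_{m}p^{m}\gch(\mathcal F_m/\mathcal F_{m-1}),
\end{equation*}
where $q$ records the degree in $z$. The Cherednik--Orr conjecture \cite[Conjecture~2.7]{CO}, in the form given in \cite[Appendix]{FM2}, is the identity
\begin{equation}\label{eq:CO}
\ch_{F}W(\lambda)(x;q,q)=E^{\infty}_{\lambda}(x;q). \tag{CO$_\lambda$}
\end{equation}
Its extremal part was studied by Cherednik and Feigin \cite{CF}. Feigin and Makedonskyi proved it in type $A_n$ for $\lambda=m\vpi_k$ and $\lambda=m\vpi_1+m'\vpi_n$ \cite{FM1}, and in all types for multiples of a cominuscule fundamental weight \cite[Theorem~A.1]{FM2}. The polynomial $E^\infty_\lambda$ is known to be a graded character \cite{FM2,NNS}, but of a different module, on which only a Borel-type subalgebra acts.

Our first theorem says that the conjectured identity always holds for a canonical filtration containing the PBW filtration.

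\begin{thm}\label{thm:filt}
For every $\Fg$ and $\lambda$, the filtration $\hF$ of $W(\lambda)$ given in Definition~\ref{dfn:hF} has the following properties.
\begin{enumerate}
\item We have $\hF_m=0$ for $m<0$, $\Fn^-[z]\hF_m\subset\hF_{m+1}$, and $\Fb[z]\hF_m\subset\hF_m$. Also, $F_m\subset\hF_m$, with equality in the degree-zero component $V(\lambda)$ of $W(\lambda)$.
\item We have
\begin{equation*}
\ch_{\hF}W(\lambda)(x;q,1)=E^{0}_{\lambda}(x;q),\qquad
\ch_{\hF}W(\lambda)(x;q,q)=E^{\infty}_{\lambda}(x;q).
\end{equation*}
\item We have
\begin{equation*}
E^{\infty}_{\lambda}(x;q)-\ch_{F}W(\lambda)(x;q,q)
=(1-q)\sum_{m\ge0}q^{m}\gch(\hF_m/F_m).
\end{equation*}
In particular, \eqref{eq:CO} holds if and only if $\hF=F$.
\end{enumerate}
\end{thm}

Thus the two sides of \eqref{eq:CO} can differ in one direction only, and a single number detects whether they do. Let
\begin{equation*}
\av(\lambda):=\frac{1}{\dim W(\lambda)}\sum_m m\dim(F_m/F_{m-1})
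\end{equation*}
be the average PBW degree, and set
\begin{equation*}
a(\lambda):=\frac{1}{\dim W(\lambda)}\,
\frac{d}{dq}\Bigl(E^{\infty}_{\lambda}(1;q)-E^{0}_{\lambda}(1;q)\Bigr)\Big|_{q=1}.
\end{equation*}
The number $a(\lambda)$ can be computed from quantum Lakshmibai--Seshadri paths by the formulas of \cite{LNSSS,NNS}.

\begin{thm}\label{thm:crit}
The function $a$ is additive on dominant weights, and $\av(\lambda)\ge a(\lambda)$. For any decomposition $\lambda=\lambda_1+\cdots+\lambda_r$ into dominant weights, the following are equivalent.
\begin{enumerate}
\item The identity \eqref{eq:CO} holds.
\item $\av(\lambda)=a(\lambda)$.
\item The identity $(\mathrm{CO}_{\lambda_j})$ holds for every $j$, and
\begin{equation}\label{eq:fact}
\ch_FW(\lambda)(x;1,p)=\prod_{j=1}^{r}\ch_FW(\lambda_j)(x;1,p).
\end{equation}
\end{enumerate}
\end{thm}

Condition (3) shows that the conjecture passes from a weight to its dominant summands. This has the following two consequences. In the first, $\gr V(\lambda)$ is the PBW degeneration of the irreducible module $V(\lambda)$. The embedding property in it is the one underlying the theory of degenerate flag varieties in types $A$ and $C$ \cite{FFL1,FFL2,Fe}.

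\begin{cor}\label{cor:main}
\begin{enumerate}
\item If \eqref{eq:CO} holds and $\lambda=\lambda_1+\cdots+\lambda_r$ as above, then the natural map $\gr V(\lambda)\to\gr V(\lambda_1)\otimes\cdots\otimes\gr V(\lambda_r)$ is injective.
\item The identity $(\mathrm{CO}_\mu)$ holds for all dominant $\mu$ whose support is contained in that of $\lambda$ if and only if, for every $\epsilon>0$,
\begin{equation}\label{eq:entropy}
\limsup_{N\to\infty}\frac1N\log
\frac{\dim F_{\lfloor (a(\lambda)+\epsilon)N\rfloor}W(N\lambda)}{\dim W(N\lambda)}=0.
\end{equation}
\end{enumerate}
\end{cor}

So, for a given $\Fg$, the whole conjecture is equivalent to an estimate, up to subexponential factors, along the single ray $N\rho$.

Finally, we prove the conjecture in new cases. For simply-laced $\Fg$ we normalize the invariant form by $(\alpha,\alpha)=2$, and denote the highest root by $\theta$.

\begin{thm}\label{thm:cases}
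Let $\Fg$ be simply laced. Assume that there is $h\in\Fh$ such that $\alpha(h)=1$ for every positive root $\alpha$ with $(\lambda,\alpha)\ge2$. Then \eqref{eq:CO} holds. This applies to every $\lambda$ with $(\lambda,\theta)\le2$, and to the following weights for all $m\ge0$ (in Bourbaki's numbering):
\begin{equation*}
\begin{array}{ll}
A_n: & \vpi_j+m\vpi_k+\vpi_l \quad (j<k<l),\\
D_n: & m\vpi_n+\vpi_k \quad (k<n), \qquad m\vpi_1+\vpi_k \quad (k=2,\,n-1,\,n),\\
E_6: & m\vpi_1+\vpi_k \quad (k=2,\,3,\,6),\\
E_7: & m\vpi_7+\vpi_k \quad (k=1,\,6).
\end{array}
\end{equation*}
\end{thm}

For all these weights, \eqref{eq:fact} and the embedding of Corollary~\ref{cor:main}\,(1) follow. The condition $(\lambda,\theta)\le2$ covers the weights $\vpi_1,\vpi_8$ of $E_8$ and all fundamental weights in types $A$ and $D$. Hence in the latter two types the conjecture is equivalent to the factorization \eqref{eq:fact} over fundamental weights, a statement that involves neither Macdonald polynomials nor the grading in $z$.

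These results fall short of deciding the conjecture. We do not determine all weights for which $\hF=F$, and in particular we do not settle the general case in type $D$.

The argument runs as follows. In \S\ref{sec:filt} we place local Weyl modules at variable points $c_1,\dots,c_r$ of the line, and compare the lattices generated by the highest weight vector over $\Fg[z]$ and over the Iwahori subalgebra at $z=0$. For one point, the second lattice gives an inhomogeneous filtration of $W(\lambda)$ with character $E^\infty_\lambda$, and $\hF$ is its initial form. In \S\ref{sec:crit} we compute the determinant of the inclusion of the two lattices, which gives the additivity of $a$. In \S\ref{sec:cases} we use an element of the loop group of the torus to straighten the inhomogeneous filtration.

Moving modules to distinct points is the idea of the fusion product of Feigin and Loktev \cite{FeL}. Its use for the Iwahori subalgebra, and the character formula on which everything here rests, are due to Feigin and Makedonskyi \cite{FM2}. The cominuscule case of Theorem~\ref{thm:cases} is their Theorem~A.1.

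\section{Proof of Theorem~\ref{thm:filt}.}\label{sec:filt}

\subsection{Setting.}

Fix a triangular decomposition $\Fg=\Fn^-\oplus\Fh\oplus\Fn^+$, and put $\Fb=\Fh\oplus\Fn^+$. Let $\Phi^+$ be the set of positive roots, and let $f_\alpha\in\Fn^-$ be a root vector of weight $-\alpha$. The Iwahori subalgebra of $\Fg[z]=\Fg\otimes\BC[z]$ is $\FI=\Fb[z]\oplus z\Fn^-[z]$. For a graded space $M$ with a weight decomposition, $M[d]$ is the component of degree $d$, and $\gch M=\sum_{\xi,d}\dim M[d]_\xi\,x^\xi q^d$.

Consider the following relations on a vector $v$ of degree zero:
\begin{equation}\label{eq:hw}
\Fn^+[z]v=0,\qquad (h\otimes z^s)v=\delta_{s,0}\lambda(h)v\quad (h\in\Fh,\ s\ge0).
\end{equation}
The local Weyl module $W(\lambda)$ is the $\Fg[z]$-module generated by $v=v_\lambda$ subject to \eqref{eq:hw} and
\begin{equation*}
(f_\alpha\otimes1)^{\pair{\alpha^\vee}{\lambda}+1}v=0\qquad(\alpha\in\Phi^+).
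\end{equation*}
It is finite-dimensional, $W(\lambda)[0]=V(\lambda)$, and by \cite{CP},
\begin{equation}\label{eq:kill}
(f_\alpha\otimes z^s)v_\lambda=0\qquad\text{for } s\ge\pair{\alpha^\vee}{\lambda}.
\end{equation}
Let $W'(\lambda)$ be the $\FI$-module generated by $v$ subject to \eqref{eq:hw} and
\begin{equation*}
(f_\alpha\otimes z)^{\pair{\alpha^\vee}{\lambda}+1}v=0\qquad(\alpha\in\Phi^+).
\end{equation*}
This is the generalized Weyl module denoted by $W_\lambda$ in \cite{FM2}. We use the following known facts.

\begin{thm}\label{thm:known}
Let $\lambda=\sum_i m_i\vpi_i$, and put $\chi_\lambda:=\ch W(\lambda)$.
\begin{enumerate}
\item $\chi_\lambda=\prod_i\chi_{\vpi_i}^{m_i}$ \textup{(\cite{CL,FoL,Na})}.
\item $\gch W(\lambda)=E^0_\lambda$ \textup{(\cite{CI}; see also \cite[Theorem~A]{FM2})}.
\item $\gch W'(\lambda)=E^\infty_\lambda$ and $\ch W'(\lambda)=\chi_\lambda$ \textup{(\cite[Theorem~A]{FM2})}.
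\end{enumerate}
\end{thm}

\subsection{Two lattices.}\label{subsec:lat}

Let $\lambda=\lambda_1+\cdots+\lambda_r$ with each $\lambda_j$ dominant, and set
\begin{equation*}
S=\BC[c_1,\dots,c_r],\qquad M=W(\lambda_1)\otimes\cdots\otimes W(\lambda_r),\qquad
v=v_{\lambda_1}\otimes\cdots\otimes v_{\lambda_r}.
\end{equation*}
We give each $c_j$ degree one, and let $S_+$ be the ideal generated by the $c_j$. We let $y\otimes P(z)\in\Fg\otimes S[z]$ act $S$-linearly on $M\otimes S$ as the sum over $j$ of $y\otimes P(z+c_j)$ acting on the $j$-th factor. This action is graded. Choose $K$ such that $\Fg\otimes z^K\BC[z]$ annihilates every $W(\lambda_j)$. Then the action factors through $\Fg\otimes S[z]/(\Pi)$, where $\Pi=\prod_j(z-c_j)^K$. We define graded $S$-submodules
\begin{equation*}
L':=S\cdot U(\FI)v\ \subset\ L:=S\cdot U(\Fg[z])v\ \subset\ M\otimes S.
\end{equation*}
We write $L'(\lambda_j)\subset L(\lambda_j)$ for the same construction with the single weight $\lambda_j$ and the single variable $c_j$. The substitution $z\mapsto z+c_j$ is an automorphism of $\BC[c_j][z]$, so $L(\lambda_j)=W(\lambda_j)\otimes\BC[c_j]$.

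\begin{lem}\label{lem:loc}
\begin{enumerate}
\item After inverting $c_1\cdots c_r$, we have $L'=L$.
\item After inverting all $c_i-c_j$ with $i\ne j$, we have $L=M\otimes S$ and $L'=\bigotimes_jL'(\lambda_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the localization of $S$ in question.

(1) The element $z$ is invertible in $R[z]/(\Pi)$. Hence $\FI\otimes R$ maps onto $\Fg\otimes R[z]/(\Pi)$.

(2) By the Chinese remainder theorem, $R[z]/(\Pi)=\prod_jR[z]/(z-c_j)^K$. Both $\Fg[z]\otimes R$ and $\FI\otimes R$ are $R[z]$-submodules of $\Fg\otimes R[z]$, so they are stable under multiplication by lifts of the corresponding idempotents. The image of each of them is therefore the direct sum of its images on the separate tensor factors. Consequently, the module that it generates from $v$ is the tensor product of the modules generated in the separate factors.
\end{proof}

\begin{lem}\label{lem:free}
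The $S$-modules $L$ and $L'$ are free, and
\begin{equation*}
L/S_+L\cong W(\lambda),\qquad L'/S_+L'\cong W'(\lambda)
\end{equation*}
as graded modules over $\Fg[z]$ and $\FI$, respectively. The isomorphisms match the cyclic vectors.
\end{lem}

\begin{proof}
We have $\Fn^+[z]v=0$, and $(h\otimes z^s)v=\sum_j\lambda_j(h)c_j^s\,v$ lies in $S_+v$ for $s>0$. The set of weights of $M$ is invariant under the Weyl group and does not contain $\lambda+\alpha$ for $\alpha\in\Phi^+$. Hence it does not contain the reflected weight $\lambda-(\pair{\alpha^\vee}{\lambda}+1)\alpha$ either. It follows that $L/S_+L$ is a quotient of $W(\lambda)$, and that $L'/S_+L'$ is a quotient of $W'(\lambda)$.

By Theorem~\ref{thm:known}, both $W(\lambda)$ and $W'(\lambda)$ have dimension $\dim M$. By the graded Nakayama lemma, lifts of a homogeneous basis of $W(\lambda)$ generate $L$, and similarly for $W'(\lambda)$ and $L'$. By Lemma~\ref{lem:loc}, both $L$ and $L'$ have rank $\dim M$. Therefore these generating sets are bases, and the two quotient maps are isomorphisms.
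\end{proof}

\subsection{The enlarged filtration.}

Now take $r=1$, and write $W=W(\lambda)$ and $c=c_1$. Setting $c=1$ identifies $(W\otimes\BC[c])[N]$ with $W[\le N]$. Let
\begin{equation*}
G_N\subset W[\le N]
\end{equation*}
be the image of $L'[N]$. Multiplication by $c$ becomes the inclusion $G_{N-1}\subset G_N$. Hence Lemma~\ref{lem:free} gives $G_N/G_{N-1}\cong W'(\lambda)[N]$. In particular, $G_N=W$ for large $N$, and
\begin{equation}\label{eq:G}
\sum_Nq^N\ch(G_N/G_{N-1})=E^\infty_\lambda.
\end{equation}

An element $y\otimes z^s$ of $\FI$ acts on $W$, after setting $c=1$, as $y\otimes(1+z)^s$. For $\alpha\in\Phi^+$ and $s\ge0$, put
\begin{equation*}
y_{\alpha,s}:=f_\alpha\otimes(1+z)z^s.
\end{equation*}
The polynomials $(1+z)^{s+1}$ with $0\le s\le k$ span the same space as the polynomials $(1+z)z^s$ with $0\le s\le k$. Since $L'=S\cdot U(z\Fn^-[z])v$, we obtain
\begin{equation}\label{eq:Gspan}
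G_N=\operatorname{span}\Bigl\{y_{\beta_1,s_1}\cdots y_{\beta_k,s_k}v_\lambda
\Bigm| k\ge0,\ \sum_i(s_i+1)\le N\Bigr\}.
\end{equation}
In the same way,
\begin{equation}\label{eq:Gb}
(b\otimes z^s)G_N\subset G_{N+s}\qquad\text{for } b\in\Fb.
\end{equation}

\begin{dfn}\label{dfn:hF}
Let $\pr_d:W\to W[d]$ be the projection. We set
\begin{equation*}
\hF_m[d]:=\pr_d\bigl(G_{m+d}\cap W[\ge d]\bigr),\qquad \hF_m:=\bigoplus_{d\ge0}\hF_m[d].
\end{equation*}
\end{dfn}

Replacing the value $c=1$ by another nonzero number conjugates $G_N$ by an element of the grading torus, and so does not change $\hF$. Filtering $G_N$ by its intersections with the spaces $W[\ge d]$, we get
\begin{equation}\label{eq:GhF}
\ch G_N=\sum_{d\ge0}\ch\hF_{N-d}[d].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:filt}]
(1) Since $G_{m+d}\subset W[\le m+d]$, we have $\hF_m=0$ for $m<0$.

Let $u\in G_{m+d}\cap W[\ge d]$. By \eqref{eq:Gspan}, the vector $y_{\alpha,s}u$ lies in $G_{m+d+s+1}\cap W[\ge d+s]$. Its component of degree $d+s$ is $(f_\alpha\otimes z^s)\pr_d(u)$. Thus $(f_\alpha\otimes z^s)\hF_m[d]\subset\hF_{m+1}[d+s]$. The same argument with \eqref{eq:Gb} shows that $\Fb[z]$ preserves $\hF_m$. As $v_\lambda\in\hF_0$, it follows that $F_m\subset\hF_m$.

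Finally, $\hF_m[0]=\pr_0(G_m)$. The projection $\pr_0$ kills every vector in \eqref{eq:Gspan} in which some $s_i$ is positive. It sends the others to $f_{\beta_1}\cdots f_{\beta_k}v_\lambda$ with $k\le m$. Hence $\hF_m[0]=F_m[0]$.

(2) The first identity is Theorem~\ref{thm:known}\,(2). By \eqref{eq:G} and \eqref{eq:GhF},
\begin{equation*}
E^\infty_\lambda=\sum_{m,d}q^{m+d}\ch\bigl(\hF_m[d]/\hF_{m-1}[d]\bigr),
\end{equation*}
which is the second.

(3) For $\mathcal F=F$ and for $\mathcal F=\hF$ we have $\ch_{\mathcal F}W=(1-p)\sum_{m\ge0}p^m\gch\mathcal F_m$. Subtract these two equalities, put $p=q$, and use (2). The resulting sum has nonnegative coefficients, so it vanishes only if $\hF_m=F_m$ for all $m$.
\end{proof}

\begin{rem}
The construction gives a concrete obstruction to the conjecture. Let $J\subset S(\Fn^-[z])$ be the annihilator of $v_\lambda$ in $\gr^FW(\lambda)$, and let $\partial$ be the derivation with $\partial(f_\alpha\otimes z^s)=f_\alpha\otimes z^{s+1}$. If \eqref{eq:CO} holds, then $\partial J\subset J$.

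Indeed, let $R\in J$ be homogeneous of length $m$ and degree $d$. Lift it to a homogeneous relation in $W(\lambda)$ whose other terms are shorter, and replace each factor $f_\alpha\otimes z^s$ by $y_{\alpha,s}$. The result is a vector of $G_{m+d}\cap W[\ge d+1]$. Its component of degree $d+1$ lies in $\hF_{m-1}=F_{m-1}$, and it represents $(\partial R)v_\lambda$ in $F_m/F_{m-1}$.
\end{rem}

\section{Proof of Theorem~\ref{thm:crit}.}\label{sec:crit}

We return to an arbitrary decomposition $\lambda=\lambda_1+\cdots+\lambda_r$, with the notation of \S\ref{subsec:lat}.

\subsection{The determinant of $L'\subset L$.}

Set
\begin{equation*}
A_\lambda(x):=\frac{\partial}{\partial q}\bigl(E^\infty_\lambda-E^0_\lambda\bigr)\Big|_{q=1},
\end{equation*}
so that $a(\lambda)=A_\lambda(1)/\chi_\lambda(1)$. The additivity of $a$ is the case $x=1$ of the following identity between Macdonald polynomials.

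\begin{prop}\label{prop:add}
We have $A_\lambda/\chi_\lambda=\sum_{j=1}^rA_{\lambda_j}/\chi_{\lambda_j}$.
\end{prop}

\begin{proof}
Fix a weight $\xi$, and write $[x^\xi]$ for the coefficient of $x^\xi$. By Lemma~\ref{lem:free}, the weight spaces $L'_\xi\subset L_\xi$ are graded free $S$-modules of the same rank. The degrees of their homogeneous bases are recorded by $[x^\xi]E^\infty_\lambda$ and $[x^\xi]E^0_\lambda$. The determinant $D_\xi\in S$ of the inclusion is therefore a nonzero homogeneous polynomial of degree $[x^\xi]A_\lambda$.

By Lemma~\ref{lem:loc}\,(1), $D_\xi$ becomes a unit after inverting $c_1\cdots c_r$. Hence it is a scalar multiple of a monomial $c_1^{e_1}\cdots c_r^{e_r}$. In particular, the case of one point shows that the determinant of $L'(\lambda_j)_\eta\subset L(\lambda_j)_\eta$ is a scalar multiple of $c_j$ raised to the power $[x^\eta]A_{\lambda_j}$.

To find $e_j$, localize $S$ at the prime ideal $(c_j)$. All differences $c_i-c_k$ with $i\ne k$, and all $c_i$ with $i\ne j$, become units. By Lemma~\ref{lem:loc}, the inclusion $L'\subset L$ becomes the tensor product of $L'(\lambda_j)\subset L(\lambda_j)$ with the identity maps of the other factors. Thus
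\begin{equation*}
e_j=[x^\xi]\Bigl(A_{\lambda_j}\prod_{i\ne j}\chi_{\lambda_i}\Bigr).
\end{equation*}
Since $[x^\xi]A_\lambda=\sum_je_j$ for every $\xi$, and $\chi_\lambda=\prod_j\chi_{\lambda_j}$, the proposition follows.
\end{proof}

\subsection{Comparison with the tensor product filtration.}

Let
\begin{equation*}
F^\otimes_m:=\sum_{m_1+\cdots+m_r=m}F_{m_1}W(\lambda_1)\otimes\cdots\otimes F_{m_r}W(\lambda_r)\ \subset\ M.
\end{equation*}
Choose monomials $\bm_b$ in the elements $f_\alpha\otimes z^s$ such that the vectors $\bm_bv_\lambda$ form a basis of $W(\lambda)$, and such that, for every $m$, those of length at most $m$ form a basis of $F_mW(\lambda)$.

\begin{lem}\label{lem:semi}
For every $m$ and $\xi$, we have $\dim(F_mW(\lambda))_\xi\le\dim(F^\otimes_m)_\xi$. If equality holds for all $\xi$, then $L\cap(F^\otimes_m\otimes S)$ is the $S$-span of the vectors $\bm_bv$ with $\bm_b$ of length at most $m$.
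\end{lem}

\begin{proof}
By Lemma~\ref{lem:free}, the vectors $\bm_bv$ form an $S$-basis of $L$. Each element of $\Fn^-[z]$ maps $F^\otimes_k\otimes S$ into $F^\otimes_{k+1}\otimes S$. So the basis vectors of length at most $m$ are linearly independent elements of $F^\otimes_m\otimes S$, which gives the inequality.

In the case of equality, they span $F^\otimes_m$ over the fraction field of $S$. Their $S$-span is a direct summand of $L$, and the last assertion follows.
\end{proof}

\subsection{The defect.}

We set $\delta(\lambda):=\av(\lambda)-a(\lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Additivity was proved in Proposition~\ref{prop:add}. Differentiating both identities of Theorem~\ref{thm:filt}\,(2) at $x=q=1$ and subtracting, we find that $a(\lambda)$ is the average degree for the filtration $\hF$.

For an exhaustive filtration $\mathcal F$ with $\mathcal F_{-1}=0$, we have $\sum_mm\dim(\mathcal F_m/\mathcal F_{m-1})=\sum_{m\ge0}\codim\mathcal F_m$. Therefore
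\begin{equation}\label{eq:def1}
\delta(\lambda)=\frac{1}{\dim W(\lambda)}\sum_{m\ge0}\dim(\hF_m/F_m)\ \ge\ 0.
\end{equation}
By Theorem~\ref{thm:filt}\,(3), this proves that (1) and (2) are equivalent.

The average degree for $F^\otimes$ is $\sum_j\av(\lambda_j)$. Using the additivity of $a$, we obtain
\begin{equation}\label{eq:def2}
\delta(\lambda)=\sum_{j=1}^r\delta(\lambda_j)
+\frac{1}{\dim W(\lambda)}\sum_{m\ge0}\sum_\xi
\Bigl(\dim(F^\otimes_m)_\xi-\dim(F_mW(\lambda))_\xi\Bigr).
\end{equation}
Every term on the right is nonnegative, by \eqref{eq:def1} and Lemma~\ref{lem:semi}. The terms of the double sum all vanish exactly when \eqref{eq:fact} holds. Hence (2) and (3) are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) By Theorem~\ref{thm:crit}, equality holds in Lemma~\ref{lem:semi} for all $m$ and $\xi$. The degree-zero component $L[0]$ is the Cartan component $V(\lambda)$ of $M[0]=\bigotimes_jV(\lambda_j)$. Taking degree zero in the last assertion of the lemma gives $V(\lambda)\cap F^\otimes_m=F_mV(\lambda)$ for all $m$. This is the required injectivity.

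(2) For a dominant weight $\nu$, let $X_\nu$ be a random variable that takes the value $m$ with probability $\dim(F_m/F_{m-1})/\dim W(\nu)$. Its mean is $\av(\nu)$.

Suppose that the conjecture holds for all $N\lambda$. By \eqref{eq:fact}, $X_{N\lambda}$ is distributed as a sum of $N$ independent copies of $X_\lambda$, which has mean $a(\lambda)$. By the law of large numbers, the ratio in \eqref{eq:entropy} tends to $1$.

Conversely, suppose that $(\mathrm{CO}_\mu)$ fails for some $\mu$ whose support is contained in that of $\lambda$. Choose $k\ge1$ such that $k\lambda-\mu$ is dominant. By \eqref{eq:def2}, we have $\delta(k\lambda)\ge\delta(\mu)>0$. So we can write $\av(k\lambda)=k(a(\lambda)+2\epsilon)$ with $\epsilon>0$.

Put $n=\lfloor N/k\rfloor$, and apply Lemma~\ref{lem:semi} to the decomposition of $N\lambda$ into $n$ copies of $k\lambda$ and the remainder $(N-nk)\lambda$. It shows that the ratio in \eqref{eq:entropy} is at most the probability that a sum of $n$ independent copies of $X_{k\lambda}$ does not exceed $(n+1)k(a(\lambda)+\epsilon)$. By Hoeffding's inequality \cite{Ho}, this probability decays exponentially in $n$. Thus \eqref{eq:entropy} fails.
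\end{proof}

\section{Proof of Theorem~\ref{thm:cases}.}\label{sec:cases}

In this section $\Fg$ is simply laced, so that $\pair{\alpha^\vee}{\lambda}=(\lambda,\alpha)$ is a linear function of $\alpha$. We write $W=W(\lambda)$.

\subsection{The total filtration.}

Set
\begin{equation*}
T_N:=\bigoplus_{d\ge0}F_{N-d}[d].
\end{equation*}
This space is spanned by the vectors $(f_{\beta_1}\otimes z^{s_1})\cdots(f_{\beta_k}\otimes z^{s_k})v_\lambda$ with $\sum_i(s_i+1)\le N$. In particular,
\begin{equation}\label{eq:T}
(f_\alpha\otimes z^s)T_N\subset T_{N+s+1}.
\end{equation}
By \eqref{eq:GhF} and the inclusion $F_m\subset\hF_m$, the equality $\hF=F$ will follow once we show that
\begin{equation}\label{eq:goal}
\dim G_N\le\dim T_N\qquad\text{for all } N.
\end{equation}

\begin{lem}\label{lem:sat}
Every vector of $W$ of weight $\lambda-\beta$ lies in $T_{(\lambda,\beta)}$.
\end{lem}

\begin{proof}
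Order the basis $\{f_\alpha\otimes z^s\}$ of $\Fn^-[z]$ so that the elements with $s\ge(\lambda,\alpha)$ stand to the right of the others. By the PBW theorem and \eqref{eq:kill}, the weight space $W_{\lambda-\beta}$ is spanned by vectors $(f_{\beta_1}\otimes z^{s_1})\cdots(f_{\beta_k}\otimes z^{s_k})v_\lambda$ with $\sum_i\beta_i=\beta$ and $s_i+1\le(\lambda,\beta_i)$ for all $i$. Summing these inequalities gives the claim.
\end{proof}

\subsection{Straightening the filtration $G$.}

Let $h\in\Fh$ be as in Theorem~\ref{thm:cases}. We divide the elements $y_{\alpha,s}$ into three classes:
\begin{enumerate}
\item[(I)] those with $s<(\lambda,\alpha)$ and $\alpha(h)=1$;
\item[(II)] those with $s<(\lambda,\alpha)$ and $\alpha(h)\ne1$;
\item[(III)] those with $s\ge(\lambda,\alpha)$.
\end{enumerate}
By the assumption on $h$, every element of class (II) has $(\lambda,\alpha)=1$ and $s=0$. By \eqref{eq:kill}, every element of class (III) kills $v_\lambda$.

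The bracket $[y_{\alpha,s},y_{\beta,s'}]$ is zero or a multiple of $y_{\alpha+\beta,s+s'}+y_{\alpha+\beta,s+s'+1}$. So reordering a monomial in \eqref{eq:Gspan} produces shorter monomials for which $\sum_i(s_i+1)$ is no larger. By induction on the length, we may arrange the factors in the order (I), (II), (III) from left to right. It follows that $G_N$ is spanned by vectors
\begin{equation}\label{eq:ordered}
y_{\beta_1,s_1}\cdots y_{\beta_k,s_k}\,u,\qquad
u=y_{\gamma_1,0}\cdots y_{\gamma_l,0}\,v_\lambda,\qquad
l+\sum_{i=1}^k(s_i+1)\le N,
\end{equation}
in which $\beta_i(h)=1$ and $(\lambda,\gamma_j)=1$ for all $i$ and $j$.

Now consider the operator
\begin{equation*}
g:=\exp\bigl(h\otimes\log(1+z)\bigr)
\end{equation*}
on $W$. It is well defined and invertible, because $h\otimes z^s$ raises the degree by $s$ and $W$ is finite-dimensional. It preserves weight spaces, and
\begin{equation*}
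g\,(f_\alpha\otimes P(z))\,g^{-1}=f_\alpha\otimes P(z)(1+z)^{-\alpha(h)}.
\end{equation*}
In particular, $g\,y_{\beta_i,s_i}\,g^{-1}=f_{\beta_i}\otimes z^{s_i}$. Hence $g$ sends the vector \eqref{eq:ordered} to
\begin{equation*}
(f_{\beta_1}\otimes z^{s_1})\cdots(f_{\beta_k}\otimes z^{s_k})\,gu.
\end{equation*}
The vector $gu$ has weight $\lambda-\sum_j\gamma_j$, and $(\lambda,\sum_j\gamma_j)=l$. So $gu\in T_l$ by Lemma~\ref{lem:sat}. By \eqref{eq:T}, the displayed vector lies in $T_N$.

We conclude that $gG_N\subset T_N$, which proves \eqref{eq:goal}. Therefore $\hF=F$, and \eqref{eq:CO} holds by Theorem~\ref{thm:filt}\,(3).

\subsection{The listed weights.}

If $(\lambda,\theta)\le2$, take $h$ such that $\alpha(h)=(\lambda,\alpha)/2$ for all roots $\alpha$.

Each of the other weights has the form $\lambda=m\vpi+\nu$, where $\vpi$ is a minuscule fundamental weight and $\nu$ is dominant. In each case $(\nu,\alpha)\le1$ for all positive roots $\alpha$ orthogonal to $\vpi$. Indeed, the Levi subsystem orthogonal to $\vpi$ has the following type:
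\begin{equation*}
\begin{array}{c|ccccc}
(\Fg,\vpi) & (A_n,\vpi_k) & (D_n,\vpi_n) & (D_n,\vpi_1) & (E_6,\vpi_1) & (E_7,\vpi_7)\\ \hline
\text{Levi type} & A_{k-1}\times A_{n-k} & A_{n-1} & D_{n-1} & D_5 & E_6
\end{array}
\end{equation*}
and $\nu$ restricts to a minuscule fundamental weight of each of its simple factors. A positive root $\alpha$ with $(\lambda,\alpha)\ge2$ is therefore not orthogonal to $\vpi$, and so it satisfies $(\vpi,\alpha)=1$. We can thus take $h$ with $\alpha(h)=(\vpi,\alpha)$. This completes the proof of Theorem~\ref{thm:cases}.

\begin{thebibliography}{LNSSS}

\bibitem[CI]{CI} V.~Chari and B.~Ion, BGG reciprocity for current algebras, \emph{Compos. Math.} \textbf{151} (2015), 1265--1287.

\bibitem[CL]{CL} V.~Chari and S.~Loktev, Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$, \emph{Adv. Math.} \textbf{207} (2006), 928--960.

\bibitem[CP]{CP} V.~Chari and A.~Pressley, Weyl modules for classical and quantum affine algebras, \emph{Represent. Theory} \textbf{5} (2001), 191--223.

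\bibitem[CF]{CF} I.~Cherednik and E.~Feigin, Extremal part of the PBW-filtration and $E$-polynomials, arXiv:1306.3146.

\bibitem[CO]{CO} I.~Cherednik and D.~Orr, Nonsymmetric difference Whittaker functions, \emph{Math. Z.} \textbf{279} (2015), 879--938.

\bibitem[FeL]{FeL} B.~Feigin and S.~Loktev, On generalized Kostka polynomials and the quantum Verlinde rule, \emph{Amer. Math. Soc. Transl. Ser. 2} \textbf{194} (1999), 61--79.

\bibitem[Fe]{Fe} E.~Feigin, $\mathbb{G}_a^M$ degeneration of flag varieties, \emph{Selecta Math. (N.S.)} \textbf{18} (2012), 513--537.

\bibitem[FFL1]{FFL1} E.~Feigin, G.~Fourier, and P.~Littelmann, PBW filtration and bases for irreducible modules in type $A_n$, \emph{Transform. Groups} \textbf{16} (2011), 71--89.

\bibitem[FFL2]{FFL2} E.~Feigin, G.~Fourier, and P.~Littelmann, PBW filtration and bases for symplectic Lie algebras, \emph{Int. Math. Res. Not.} (2011), 5760--5784.

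\bibitem[FM1]{FM1} E.~Feigin and I.~Makedonskyi, Nonsymmetric Macdonald polynomials, Demazure modules and PBW filtration, arXiv:1407.6316.

\bibitem[FM2]{FM2} E.~Feigin and I.~Makedonskyi, Generalized Weyl modules, alcove paths and Macdonald polynomials, \emph{Selecta Math. (N.S.)} \textbf{23} (2017), 2863--2897; arXiv:1512.03254.

\bibitem[FoL]{FoL} G.~Fourier and P.~Littelmann, Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions, \emph{Adv. Math.} \textbf{211} (2007), 566--593.

\bibitem[Ho]{Ho} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem[LNSSS]{LNSSS} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling, and M.~Shimozono, A uniform model for Kirillov--Reshetikhin crystals III: Nonsymmetric Macdonald polynomials at $t=0$ and Demazure characters, arXiv:1511.00465.

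\bibitem[NNS]{NNS} S.~Naito, F.~Nomoto, and D.~Sagaki, Specialization of nonsymmetric Macdonald polynomials at $t=\infty$ and Demazure submodules of level-zero extremal weight modules, arXiv:1511.07005.

\bibitem[Na]{Na} K.~Naoi, Weyl modules, Demazure modules and finite crystals for non-simply laced type, \emph{Adv. Math.} \textbf{229} (2012), 875--934.

\end{thebibliography}

\end{document}
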